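\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{thm}[master]{Theorem}
\newtheorem{lem}[master]{Lemma}
\newtheorem{Def}[master]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[master]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[A short proof of the quantitative Wang theorem]{Property (T), Wang's theorem, and a polynomial in the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be an irreducible unitary representation, of finite dimension $d$, of a discrete Kazhdan group. Doucha, Malicki and Valette proved that a unit vector in any unitary representation lies near a copy of $\sigma$, provided that its coefficient function approximates one of $\sigma$ on the ball of radius $2d^2+1$. We give a short proof of this theorem, using only the spectral gap, Schur's lemma and one explicit polynomial. The method also shows that an approximation to within a constant times $d^{-1/2}$ suffices. An example shows that this order cannot be improved in general, which answers in the negative a question of the same authors.
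\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group generated by a finite symmetric set $S$ containing the identity $e$. Then $G$ has \emph{property (T)}, or is a \emph{Kazhdan group}, if and only if there is $0<\varepsilon_0\leq 1$ such that
\begin{equation}\label{kazhdan}
\max_{s\in S}\|\rho(s)\xi-\xi\|\geq\varepsilon_0\|\xi\|
\end{equation}
for every vector $\xi$ of every unitary representation $\rho$ without non-zero invariant vectors; see Chapter 1 in \cite{BdlHV}. For such a group we fix $\varepsilon_0$ and put $\kappa=\varepsilon_0^2/(2|S|)$.

By a theorem of P.S. Wang \cite{Wa}, a finite-dimensional irreducible unitary representation $\sigma$ of a Kazhdan group embeds in every unitary representation $\pi$ in which it is weakly contained. M. Doucha, M. Malicki and A. Valette \cite{DMV} showed how to locate a copy of $\sigma$ from finitely many values of a single coefficient function
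$$\phi_{\pi,x}(g)=\langle\pi(g)x,x\rangle\qquad(g\in G).$$
We keep their terminology (numbers of statements in \cite{DMV} refer to the arXiv version).

\begin{Def}\label{good}
Suppose that $\phi=\phi_{\sigma,v}$, where $v$ is a unit vector of an irreducible unitary representation $\sigma$ of dimension $d<\infty$. A unit vector $x$ of a unitary representation $\pi$ is called $(\pi,\phi,\varepsilon)$-good when $|\phi_{\pi,x}-\phi|<\varepsilon$ on $S^{2d^2+1}$.
\end{Def}

The purpose of this note is to give, in section 2, a simpler proof of their main result. Only the value of $\varepsilon$ is new in the following statement.

\begin{thm}[Theorem 1.3 in \cite{DMV}]\label{main}
Assume that $G$ is a Kazhdan group. Take $\sigma,d,\phi$ as in Definition \ref{good}, and $0<\delta<1$. There is $\varepsilon>0$ with the following property: whenever $\pi$ is a unitary representation of $G$ and $x$ is a $(\pi,\phi,\varepsilon)$-good unit vector, some unit vector $x'$ with $\|x-x'\|\leq\delta$ generates a sub-representation of $\pi$ isomorphic to $\sigma$. One may take
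\begin{equation}\label{eps}
\varepsilon=\frac{\delta^2}{2d}\Big(1+\frac{2}{\kappa}\Big)^{-(2d^2+1)}.
\end{equation}
\end{thm}

The only earlier proof known to us is the one in \cite{DMV}. Most of its work goes into building an almost invariant vector for $\overline{\sigma}\otimes\pi$. This takes an effective form of Burnside's theorem, a compactness argument, a passage from one coefficient to a $d\times d$ matrix of coefficients (Lemmas 2.2, 2.3 and 2.4 there), and a displacement estimate.

We need none of these four steps, because we do not look for an almost invariant vector. We take the elementary tensor $\overline{v}\otimes x$, which is in general far from invariant, and consider a single number: the squared norm $m$ of its invariant part. By Schur's lemma, it is enough to show that $m$ is almost $1/d$. A suitable polynomial in the Laplacian bounds $m$ from below by a linear combination of values of $\phi_{\pi,x}$ on $S^{2d^2+1}$, and this combination equals $1/d$ when $\phi_{\pi,x}=\phi$.

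The ingredients have the following origins. The use of $\overline{\sigma}\otimes\pi$ together with Schur's lemma is standard, and is shared with \cite{DMV}. The description of property (T) by a spectral gap is in the work of de la Harpe, Robertson and Valette \cite{HRV}; it is expressed through polynomial inequalities for the Laplacian by Ozawa \cite{Oz} and by de la Salle (see the introduction of \cite{dlS}). Estimating the mass of a set from finitely many moments, by means of a polynomial with double zeros lying below the indicator function, is the classical idea behind the Chebyshev--Markov--Stieltjes inequalities; see the survey \cite{PQ}. Our contribution is to apply that idea to the spectral measure of $\overline{v}\otimes x$.

Question 2.6 in \cite{DMV} asks whether Theorem \ref{main} holds uniformly in $\sigma$. The same number $m$, together with an example, gives the worst possible dependence of $\varepsilon$ on the dimension. This is done in section 3, which is not needed for Theorem \ref{main}.

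\begin{thm}\label{uniform}
Let $0<\delta<1$.
\begin{enumerate}[(i)]
\item There is $c>0$, depending only on $\kappa$ and $\delta$, such that Theorem \ref{main} holds with $\varepsilon=c/\sqrt{d}$.
\item For the Kazhdan group $G=\SL_3(\ZZ)\wr\ZZ/2\ZZ$ and any $S$, there are $\sigma$ and $\phi$, with $d$ arbitrarily large, for which the conclusion of Theorem \ref{main} fails with $\varepsilon=4/\sqrt{d}$.
\end{enumerate}
In particular, $\varepsilon$ cannot in general be chosen independently of $\sigma$.
\end{thm}

\section{A short proof of the quantitative Wang theorem}

In this section $G$ is a Kazhdan group. Inner products are linear in the first variable. If $\rho$ is a unitary representation, $P_\rho$ denotes the orthogonal projection onto its invariant vectors, and $\rho(f)=\sum_g f(g)\rho(g)$ for $f$ in the group ring $\RR G$.

\subsection{Bounding the invariant projection from below}

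Consider the Laplacian $\Delta=e-\frac{1}{|S|}\sum_{s\in S}s\in\RR G$; note that $\|\Delta\|_1\leq 2$. As $S$ is symmetric, $\rho(\Delta)$ is self-adjoint, and
$$\langle\rho(\Delta)\xi,\xi\rangle=\frac{1}{2|S|}\sum_{s\in S}\|\rho(s)\xi-\xi\|^2.$$
So $\rho(\Delta)$ is zero on the invariant vectors and, by \eqref{kazhdan}, its restriction to their orthogonal complement has spectrum in $[\kappa,2]$.

\begin{lem}\label{poly}
Let $\tau$ be a unitary representation of $G$ of dimension $n<\infty$. There is a self-adjoint $f\in\RR G$, supported in $S^{2n+1}$ and with $\|f\|_1\leq(1+2/\kappa)^{2n+1}$, such that $\rho(f)\leq P_\rho$ for every unitary representation $\rho$, with equality for $\rho=\tau$.
\end{lem}

\begin{proof}
Let $\Lambda\subset[\kappa,2]$ be the set of non-zero eigenvalues of $\tau(\Delta)$, and put
$$f=q(\Delta),\qquad\text{where}\quad q(t)=\Big(1-\frac{t}{\kappa}\Big)\prod_{\lambda\in\Lambda}\Big(1-\frac{t}{\lambda}\Big)^2.$$
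Since $q(0)=1$ and $q\leq0$ on $[\kappa,2]$, we have $\rho(f)\leq P_\rho$. Since moreover $q$ vanishes on $\Lambda$, we have $\tau(f)=P_\tau$. Finally, $f$ is a product of at most $2n+1$ factors, each supported in $S$ and of $\ell^1$-norm at most $1+2/\kappa$.
\end{proof}

\subsection{From a rank one operator to a copy of $\sigma$}\label{rankone}

Let $\phi=\phi_{\sigma,v}$ be as in Definition \ref{good}, and let $x$ be any unit vector of a unitary representation $\pi$. We realize $\rho=\overline{\sigma}\otimes\pi$ on the Hilbert space of linear maps $\Hil_\sigma\to\Hil_\pi$, with
$$\langle A,B\rangle=\Tr(B^*A),\qquad\rho(g)A=\pi(g)A\sigma(g)^{-1}.$$
Its invariant vectors are the intertwiners. The rank one operator $\xi=\langle\,\cdot\,,v\rangle x$ satisfies $\langle A,\xi\rangle=\langle Av,x\rangle$ for every $A$. In particular
\begin{equation}\label{coeff}
\langle\rho(g)\xi,\xi\rangle=\overline{\phi(g)}\,\phi_{\pi,x}(g).
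\end{equation}
Define $m(\pi,x)=\|P_\rho\xi\|^2=\langle P_\rho\xi,\xi\rangle$.

\begin{lem}\label{schur}
We have $m(\sigma,v)=1/d$. If $0<\delta<1$ and $m(\pi,x)\geq(1-\delta^2/2)/d$, then some unit vector $x'$ with $\|x-x'\|\leq\delta$ generates a sub-representation of $\pi$ isomorphic to $\sigma$.
\end{lem}

\begin{proof}
For $(\pi,x)=(\sigma,v)$, Schur's lemma says that the invariant vectors are the multiples of the unit vector $I/\sqrt{d}$. Hence $m(\sigma,v)=|\langle I,\xi\rangle|^2/d=1/d$.

In general, put $m=m(\pi,x)$. The intertwiner $T=P_\rho\xi$ satisfies $\Tr(T^*T)=m=\langle Tv,x\rangle$. By Schur's lemma $T^*T=(m/d)I$, so $U=\sqrt{d/m}\,T$ is an isometric intertwiner. As $v$ is cyclic for $\sigma$, the unit vector $x'=Uv$ generates the copy $U\Hil_\sigma$ of $\sigma$. Moreover $\langle x',x\rangle=\sqrt{dm}\geq1-\delta^2/2$, whence $\|x-x'\|^2=2-2\langle x',x\rangle\leq\delta^2$.
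\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be given by Lemma \ref{poly} for $\tau=\overline{\sigma}\otimes\sigma$, which has dimension $d^2$. Then $f$ is supported in $S^{2d^2+1}$, and the number $\varepsilon$ in \eqref{eps} satisfies $\varepsilon\|f\|_1\leq\delta^2/(2d)$. Let $x$ be $(\pi,\phi,\varepsilon)$-good. By \eqref{coeff}, the relations $P_\rho\geq\rho(f)$ and $P_\tau=\tau(f)$ give
$$m(\pi,x)\geq\sum_g f(g)\overline{\phi(g)}\phi_{\pi,x}(g),\qquad
\frac1d=m(\sigma,v)=\sum_g f(g)\overline{\phi(g)}\phi(g).$$
Both sums are real. They differ by at most $\varepsilon\|f\|_1$, because $|\phi|\leq1$ and $x$ is good. Thus $m(\pi,x)\geq(1-\delta^2/2)/d$, and Lemma \ref{schur} provides $x'$.
\end{proof}

\begin{remark}
The proof uses the approximation only on the ball of radius $2|\Lambda|+1$, which is at most $2d^2-1$ since $0$ is an eigenvalue of $\tau(\Delta)$. The proof in \cite{DMV} also yields a radius adapted to $\sigma$, namely $2k+1$ for the least $k>0$ such that $\sigma(S^k)$ spans all $d\times d$ matrices (Proposition 2.5 there). That radius may be smaller than ours, and we do not reprove this intermediate statement. The applications in \cite{DMV} to generic and Koopman representations call only on Theorem \ref{main}.
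\end{remark}

\section{Proof of Theorem \ref{uniform}}

(i) We keep the notation of section \ref{rankone}. For large $d$ we replace $f$ by the usual random walk approximation to $P_\rho$ (see e.g. \cite{DN}). The element $\mu=(e-\Delta/2)^{2d^2+1}$ is a probability measure on $S^{2d^2+1}$. By the spectral gap, every unitary representation $\rho$ satisfies
$$P_\rho\leq\rho(\mu)\leq P_\rho+\exp(-\kappa d^2)I.$$
Put $u=(\sum_g\mu(g)|\phi(g)|^2)^{1/2}$. The left inequality, for $\overline{\sigma}\otimes\sigma$, gives $u^2\geq m(\sigma,v)=1/d$. Also $\sum_g\mu(g)|\phi(g)|\leq u$, by Cauchy--Schwarz. Let $\varepsilon=\delta^2/(4\sqrt{d})$, so that $\varepsilon\leq\delta^2u/4$. If $x$ is $(\pi,\phi,\varepsilon)$-good, the right inequality and \eqref{coeff} give
\begin{align*}
m(\pi,x)+\exp(-\kappa d^2)&\geq\sum_g\mu(g)\overline{\phi(g)}\phi_{\pi,x}(g)\\
&\geq u^2-\varepsilon u\geq\Big(1-\frac{\delta^2}{4}\Big)u^2\geq\Big(1-\frac{\delta^2}{4}\Big)\frac1d.
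\end{align*}
So Lemma \ref{schur} applies as soon as $d\exp(-\kappa d^2)\leq\delta^2/4$. This leaves out finitely many values of $d$, determined by $\kappa$ and $\delta$. Choose $0<c\leq\delta^2/4$ so that, for each of them, $c/\sqrt{d}$ is at most the number in \eqref{eps}.

\medskip
(ii) Write $H=\SL_3(\ZZ)$ and $G=(H\times H)\rtimes\{e,w\}$, where $w$ exchanges the factors. The group $H$ has property (T), which passes to finite products and to overgroups of finite index (see section 1.7 in \cite{BdlHV}); so $G$ is a Kazhdan group.

For a prime $p$, the group $H$ acts doubly transitively on the $N=p^2+p+1$ points of the projective plane over $\mathbb{F}_p$. Hence its permutation representation $\alpha$ on the space $V\subset\mathbb{C}^N$ of vectors with sum zero is irreducible. With $\omega$ a primitive $N$-th root of unity, consider the following unit vectors of $V$:
$$a=\tfrac{1}{\sqrt2}(1,-1,0,\dots,0),\qquad b=\tfrac{1}{\sqrt N}(1,\omega,\dots,\omega^{N-1}).$$
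As $H$ only permutes coordinates, $|\langle\alpha(h)a,b\rangle|\leq\sqrt{2/N}$ for every $h\in H$.

Let $F$ be the flip on $V\otimes V$. Define two unitary representations of $G$, of dimension $d=(N-1)^2$, by
$$\sigma_\pm(g,h)=\alpha(g)\otimes\alpha(h),\qquad\sigma_\pm(w)=\pm F.$$
Their common restriction to $H\times H$ is irreducible. So both are irreducible, and an intertwiner between them is a scalar $z$ with $zF=-zF$. Thus they are not isomorphic.

Take $v=a\otimes b$. The functions $\phi_{\sigma_+,v}$ and $\phi_{\sigma_-,v}$ agree on $H\times H$. Their values at $(g,h)w$ are $\pm\langle\alpha(g)b,a\rangle\langle\alpha(h)a,b\rangle$, of modulus at most $2/N$. Therefore
$$|\phi_{\sigma_+,v}-\phi_{\sigma_-,v}|\leq\frac4N<\frac{4}{\sqrt d}\qquad\text{on the whole of }G.$$
So $v$ is $(\sigma_-,\phi_{\sigma_+,v},4/\sqrt d)$-good, although $\sigma_-$ contains no copy of $\sigma_+$. It remains to let $p$ tend to infinity.
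\hfill$\square$

\begin{remark}
Since the last estimate holds on all of $G$, enlarging the ball in Definition \ref{good} would not make $\varepsilon$ independent of $\sigma$.
\end{remark}

\begin{thebibliography}{BdlHV}

\bibitem[BdlHV]{BdlHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, New Mathematical Monographs 11, Cambridge University Press, 2008.

\bibitem[DMV]{DMV} M. Doucha, M. Malicki and A. Valette, \emph{Property (T), finite-dimensional representations, and generic representations}, J. Group Theory 22 (2019), 1--13; arXiv:1711.04584.

\bibitem[DN]{DN} C. Dru\c{t}u and P.W. Nowak, \emph{Kazhdan projections, random walks and ergodic theorems}, J. Reine Angew. Math. 754 (2019), 49--86; arXiv:1501.03473.

\bibitem[HRV]{HRV} P. de la Harpe, A.G. Robertson and A. Valette, \emph{On the spectrum of the sum of generators for a finitely generated group}, Israel J. Math. 81 (1993), 65--96.

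\bibitem[Oz]{Oz} N. Ozawa, \emph{Noncommutative real algebraic geometry of Kazhdan's property (T)}, J. Inst. Math. Jussieu 15 (2016), 85--90; arXiv:1312.5431.

\bibitem[PQ]{PQ} A. Pinkus and J.M. Quesada, \emph{On Chebyshev--Markov--Krein inequalities}, J. Approx. Theory 164 (2012), 1262--1282.

\bibitem[dlS]{dlS} M. de la Salle, \emph{A local characterization of Kazhdan projections and applications}, Comment. Math. Helv. 94 (2019), 623--660; arXiv:1604.01616.

\bibitem[Wa]{Wa} P.S. Wang, \emph{On isolated points in the dual spaces of locally compact groups}, Math. Ann. 218 (1975), 19--34.

\end{thebibliography}

\end{document}
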